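\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\tens}{\otimes}
\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bM}{{\mathbb{M}}}
\newcommand{\bQ}{{\mathbb{Q}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\bT}{{\mathbb{T}}}
\newcommand{\bZ}{{\mathbb{Z}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rk}[thm]{Remark}

\begin{document}

\title{An Explicit Unbounded $L_p$-Multiplier on Quantum Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\it 2020 Mathematics Subject Classification:} 46L51; 42A45.}
\thanks{{\it Key words:} Noncommutative $L_p$-spaces, Fourier multipliers, quantum tori}

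\begin{abstract}
Ricard proved that, for $\theta$ irrational and $1<p\neq 2<\infty$, a bounded
Fourier multiplier on $L_p(\bT^2)$ need not be bounded on $L_p(\bT^2_\theta)$.
We give a short elementary proof, with one explicit symbol that works for all
such $\theta$ and $p$. It consists in testing the multiplier on two matrices
built from a spectral projection of a generator.
\end{abstract}
\maketitle

\section{Introduction}

All quantum tori of a given dimension have their Fourier series indexed by the
same lattice, so a single symbol defines a multiplier on each of them. Chen, Xu
and Yin \cite{CXY} found that its completely bounded norm on $L_p$ is the same
for all values of the deformation parameter, and asked what happens for bounded
multipliers. Ricard answered the question in \cite[Theorem 3.7]{R}: if $\theta$
is irrational and $1<p\neq2<\infty$, some multiplier is bounded on $L_p(\bT^2)$
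and unbounded on $L_p(\bT^2_\theta)$. The purpose of this note is to prove that
theorem directly from the definitions. The symbol we obtain takes the values
$0,\pm1$ and depends neither on $\theta$ nor on $p$.

Let us fix notation; see \cite{CXY,PX} for background. For $\theta\in\bR$, put
$\omega=\exp(2\pi i\theta)$ and let $\A_\theta^2$ be the universal
$C^*$-algebra of two unitaries $U=U_\theta$ and $V=V_\theta$ subject to
$$UV=\omega VU.$$
It carries a tracial state $\tau$ with $\tau(U^kV^l)=0$ for $(k,l)\neq(0,0)$.
Its weak closure in the GNS representation is $L_\infty(\bT^2_\theta)$, and
$L_p(\bT^2_\theta)$, $1\leq p<\infty$, is the completion of the latter for
$\|x\|_p=\tau(|x|^p)^{1/p}$. The case $\theta=0$ is the usual $L_p(\bT^2)$. A
symbol $\phi:\bZ^2\to\bC$ acts on polynomials by
$M_\phi(U^kV^l)=\phi(k,l)U^kV^l$, and the norm of $M_\phi$ is infinite by
convention when it has no bounded extension. For $\psi:\bZ\to\bC$, we write
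$M_\psi$ for the multiplier $z^k\mapsto\psi(k)z^k$ on the circle, and
$\psi\tens1$ for the symbol $(k,l)\mapsto\psi(k)$. Finally, $S_p^N$ is the
algebra $\bM_N$ of matrices indexed by $\{0,\dots,N-1\}$, with the norm
$\|a\|_p=(\Tr|a|^p)^{1/p}$.

The proof in \cite{R}, the only earlier one we know, starts from Pisier's
bounded but not completely bounded multiplier on $L_p(\bT)$
\cite[Proposition 8.1.3]{P}. It approximates it by periodic symbols through
discretization estimates, embeds $L_p(\bT;L_p(\bT^2_\theta))$ in an ultrapower
of $L_p(\bT_\theta^2)$, and concludes with the structure of the hyperfinite
factor and the closed graph theorem. None of these steps is needed here. We
observe instead that if $e$ is a small spectral projection of $V$, the elements
$U^{k_i}eU^{k_j}$ span an exact copy of $S_p^N$, on which $M_{\psi\tens1}$
multiplies the $(i,j)$ entry by $\psi(k_i+k_j)$. When $k_i=2^i$, these numbers
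can be any symmetric pattern of signs, at no cost on the commutative torus.

The ingredients are not new. Although we do not invoke Pisier's result, the idea
of putting a bad Schur multiplier on a lacunary sumset is his; see also
\cite{H}. The lacunarity estimate is classical \cite{Ru,B}, and we prove it by
Rudin's counting method. Proposition \ref{schur} is an analogue of
\cite[Lemma 8.1.4]{P} and \cite[Section 2]{NR}, where the matrices are adjoined
as coefficients, so that it is the completely bounded norm of the Fourier
multiplier that is estimated. Getting matrix units from disjoint translates of
a set is the usual Rokhlin tower construction. Chen and Hong \cite{CH} recently
used such towers to carry a matrix counterexample into quantum tori, for
Calder\'on commutators on $L_2$.

Section 2 contains the whole proof of the theorem: first the commutative bound,
then the matrix units, and last the example. In Section 3 we deduce, as in
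\cite{R}, the corollary that compares two irrational parameters.

\section{An explicit multiplier on $L_p$, $1<p<\infty$}

\subsection{Lacunary Fourier multipliers}

Let $\Lambda=\{2^i+2^j\,;\ i,j\geq0\}\subset\bZ$.

\begin{lemma}\label{lac}
If $\psi:\bZ\to\bC$ is bounded and vanishes outside $\Lambda$, then
$M_{\psi\tens1}$ is bounded on $L_p(\bT^2)$ for all $1<p<\infty$.
\end{lemma}

\begin{proof}
An integer $s\geq 1$ has at most $(k!)^2$ representations as an ordered sum of
$k$ powers of $2$. Indeed, a largest term lies in $[s/k,s]$, so there are at
most $1+\log_2k\leq k$ choices for its value and $k$ for its position; remove
it and use induction on $k$.

In particular, $s$ is an ordered sum of $m$ elements of $\Lambda$ in at most
$C_m=((2m)!)^2$ ways. For a polynomial $g=\sum_{n\in\Lambda}c_nz^n$, Parseval's
identity for $g^m$ and the Cauchy--Schwarz inequality give
$$\|g\|_{2m}^{2m}=\sum_s\Big|\sum_{n_1+\dots+n_m=s}c_{n_1}\cdots c_{n_m}\Big|^2
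\leq C_m\sum_{n_1,\dots,n_m}|c_{n_1}\cdots c_{n_m}|^2=C_m\|g\|_2^{2m}.$$
Let $p\geq2$ and choose $m$ with $2m\geq p$. For any trigonometric polynomial
$f$, we may take $g=M_\psi f$ to get
$$\|M_\psi f\|_p\leq C_m^{1/(2m)}\|M_\psi f\|_2
\leq C_m^{1/(2m)}\|\psi\|_\infty\|f\|_p.$$
So $M_\psi$ is bounded on $L_p(\bT)$ for $2\leq p<\infty$. As its adjoint is
$M_{\overline\psi}$, it is bounded for $1<p<2$ as well. Since $M_{\psi\tens1}$
is $M_\psi$ acting in the first variable, Fubini's theorem ends the proof.
\end{proof}

\subsection{Matrix units}

Since $\tau(V^l)=0$ for $l\neq0$, the distribution of $V$ is the Haar measure
of $\bT$. Moreover $UVU^*=\omega V$, so $U^kf(V)U^{-k}=f(\omega^kV)$ for every
bounded Borel function $f$ on $\bT$.

\begin{prop}\label{schur}
Let $1\leq p<\infty$ and $\theta\in\bR$, and let $k_0,\dots,k_{N-1}$ be integers
such that the points $\omega^{k_i}$ are pairwise distinct. Then, for all
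$\psi:\bZ\to\bC$ and all nonzero $a\in\bM_N$,
$$\|M_{\psi\tens1}:L_p(\bT^2_\theta)\to L_p(\bT^2_\theta)\|\geq
\frac{\|(\psi(k_i+k_j)a_{ij})_{i,j}\|_p}{\|a\|_p}.$$
\end{prop}

\begin{proof}
Choose an arc $I\subset\bT$ of positive length, so short that the arcs
$\omega^{k_i}I$ are pairwise disjoint, and put $e=1_I(V)$. Then $\tau(e)>0$ and
the projections $U^{-k_i}eU^{k_i}=1_{\omega^{k_i}I}(V)$ are pairwise orthogonal,
that is,
\begin{equation}\label{orth}
eU^{k_i-k_j}e=\delta_{ij}\,e.
\end{equation}
Define $\pi,\rho:\bM_N\to L_\infty(\bT^2_\theta)$ by
$$\pi(a)=\sum_{i,j}a_{ij}\,U^{-k_i}eU^{k_j},\qquad
\rho(a)=\sum_{i,j}a_{ij}\,U^{k_i}eU^{k_j}.$$
By \eqref{orth}, $\pi$ is a (non-unital) $*$-homomorphism,
$\tau\circ\pi=\tau(e)\Tr$, and $\rho(a)^*\rho(a)=\pi(a^*a)$. Hence
$|\rho(a)|^p=\pi(|a|^p)$ and
\begin{equation}\label{iso}
\|\rho(a)\|_p=\tau(e)^{1/p}\|a\|_p.
\end{equation}

We may assume that $M_{\psi\tens1}$ is bounded on $L_p(\bT^2_\theta)$. For every
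$l\in\bZ$, it multiplies $U^{k_i}V^lU^{k_j}$ by $\psi(k_i+k_j)$, because this
element is proportional to $U^{k_i+k_j}V^l$. As $e$ is an $L_p$-limit of
trigonometric polynomials in $V$, it multiplies $U^{k_i}eU^{k_j}$ by the same
number. Thus
$$M_{\psi\tens1}\rho(a)=\rho\big((\psi(k_i+k_j)a_{ij})_{i,j}\big),$$
and we conclude by \eqref{iso}.
\end{proof}

\subsection{Application to Walsh matrices}

For $N$ a power of $2$, the Walsh matrices are given by
$$W_1=(1),\qquad W_{2N}=\begin{pmatrix}W_N&W_N\\ W_N&-W_N\end{pmatrix}.$$
They are symmetric, satisfy $W_N^2=N\,\mathrm{Id}$, and are the upper left
corners of one infinite matrix of signs $(w_{ij})_{i,j\geq0}$. The binary
expansion of $2^i+2^j$ determines $\{i,j\}$, so we can define
$\phi=\psi\tens1$ by
$$\psi(2^i+2^j)=w_{ij}\quad(i,j\geq0),\qquad \psi=0\ \text{ outside }\Lambda.$$

\begin{thm}\label{main}
Let $1<p\neq2<\infty$ and let $\theta$ be irrational. The above symbol $\phi$
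satisfies
$$\|M_\phi:L_p(\bT^2)\to L_p(\bT^2)\|<\infty\qquad\text{and}\qquad
\|M_\phi:L_p(\bT^2_\theta)\to L_p(\bT^2_\theta)\|=\infty.$$
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{lac}. For the second, let $N$ be a
power of $2$ and let $J_N\in\bM_N$ have all its entries equal to $1$. As $J_N/N$
is a rank one projection and $W_N/\sqrt N$ is unitary,
$$\|J_N\|_p=N,\qquad\|W_N\|_p=N^{\frac12+\frac1p}.$$
Since $\theta$ is irrational, Proposition \ref{schur} applies with $k_i=2^i$.
Entrywise multiplication by $\psi(k_i+k_j)=w_{ij}$ exchanges $J_N$ and $W_N$.
Taking $a=J_N$ if $p<2$ and $a=W_N$ if $p>2$, we obtain
\begin{equation}\label{low}
\|M_\phi:L_p(\bT^2_\theta)\to L_p(\bT^2_\theta)\|\geq N^{|\frac1p-\frac12|}.
\end{equation}
It remains to let $N\to\infty$.
\end{proof}

\begin{rk}
Let $\theta$ be rational, with denominator $b\geq2$ in lowest terms, and let $N$
be the largest power of $2$ not exceeding $\log_2b$. The integers $2^i$,
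$0\leq i<N$, are distinct modulo $b$, so \eqref{low} holds for this $N$ and
$$\|M_\phi:L_p(\bT^2_\theta)\to L_p(\bT^2_\theta)\|\geq
\big(\tfrac12\log_2b\big)^{|\frac1p-\frac12|}.$$
This is a quantitative estimate of the kind left open in
\cite[Remark 3.10]{R}. We do not claim that the rate is optimal.
\end{rk}

\begin{rk}
Suppose that the matrix $\theta$ defining a $d$-dimensional quantum torus has
an irrational entry $\theta_{rs}$. The same proof, with the generators
$U_r,U_s$ in place of $U,V$, shows that the symbol $m\mapsto\psi(m_r)$ is
bounded on $L_p(\bT^d)$ and not on $L_p(\bT^d_\theta)$, for $1<p\neq2<\infty$.
\end{rk}

\section{Two irrational parameters}

The next consequence of Theorem \ref{main} is \cite[Corollary 3.12]{R}. It is
stated there for irrationals with $\theta\notin\gamma\bQ$. This has to be
strengthened, since $\gamma$ and $\gamma+1$ define the same torus, and we assume
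what the equidistribution argument of \cite{R} requires. The deduction is
Ricard's, with a continuity argument in place of ultraproducts.

\begin{cor}
Let $1<p\neq2<\infty$ and assume that $1,\theta,\gamma$ are linearly independent
over $\bQ$. Then some Fourier multiplier is bounded on $L_p(\bT^2_\gamma)$ and
unbounded on $L_p(\bT^2_\theta)$.
\end{cor}

\begin{proof}
Write $\|\chi\|_{(\alpha)}$ for the norm of $M_\chi$ on $L_p(\bT^2_\alpha)$; it
dominates $\sup|\chi|$. Suppose the statement fails. The closed graph theorem
then provides $c$ with $\|\chi\|_{(\theta)}\leq c\|\chi\|_{(\gamma)}$ for all
$\chi$. For an integer $q\geq1$, the unitaries $U_\alpha$ and $V_\alpha^q$
generate a trace preserving copy of $L_\infty(\bT^2_{q\alpha})$, and the
conditional expectation onto it kills $U_\alpha^kV_\alpha^l$ when $q\nmid l$.
Considering symbols supported in $\bZ\times q\bZ$, we get
\begin{equation}\label{dil}
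\|\chi\|_{(q\theta)}\leq c\,\|\chi\|_{(q\gamma)}\qquad\text{for all }\chi
\text{ and }q.
\end{equation}
By Kronecker's theorem, there are integers $q_n\geq1$ such that
$q_n\theta\to\theta$ and $q_n\gamma\to0$ modulo $1$.

For a finitely supported $a:\bZ^2\to\bC$, let
$x=\sum a(k,l)U_\alpha^kV_\alpha^l$ and $\nu_\alpha(a)=\|x\|_p$. The moments of
$x^*x$ are trigonometric polynomials in $\alpha$, and
$\|x\|_\infty\leq\|a\|_{\ell_1}$. Approximating $t^{p/2}$ uniformly by
polynomials, we see that $\nu_\alpha(a)$ is continuous in $\alpha\in\bR/\bZ$.
It is also $1$-Lipschitz in $a$ for the $\ell_1$-norm. By compactness,
$\nu_\alpha(a)/\nu_0(a)\to1$ as $\alpha\to0$, uniformly over the nonzero $a$
supported in a given finite set.

Let $F_d(k,l)=(1-|k|/d)^+(1-|l|/d)^+$. The Fej\'er multiplier $M_{F_d}$ is an
average of the trace preserving automorphisms $(U,V)\mapsto(zU,z'V)$,
$z,z'\in\bT$, so $\|F_d\|_{(\alpha)}\leq1$ for all $\alpha$. As $F_d$ has finite
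support, the previous paragraph gives
$\limsup_{\alpha\to0}\|F_d\phi\|_{(\alpha)}\leq\|\phi\|_{(0)}$, where $\phi$ is
the symbol of Theorem \ref{main}. By \eqref{dil}, for every finitely supported
$a$,
$$\nu_\theta(F_d\phi a)=\lim_n\nu_{q_n\theta}(F_d\phi a)
\leq c\,\|\phi\|_{(0)}\,\nu_\theta(a).$$
As $d\to\infty$, this yields $\|\phi\|_{(\theta)}\leq c\|\phi\|_{(0)}$, which
Theorem \ref{main} excludes.
\end{proof}

\begin{thebibliography}{9}

\bibitem{B}
A. Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de
$L^p(G)$}, Ann. Inst. Fourier (Grenoble) \textbf{20} (1970), no.~2, 335--402.

\bibitem{CH}
D. Chen and G. Hong, \emph{Calder\'on commutators on quantum Euclidean spaces
and quantum tori}, preprint (2026), arXiv:2610.24881.

\bibitem{CXY}
Z. Chen, Q. Xu and Z. Yin, \emph{Harmonic analysis on quantum tori},
Comm. Math. Phys. \textbf{322} (2013), 755--805.

\bibitem{H}
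A. Harcharras, \emph{Fourier analysis, Schur multipliers on $S^p$ and
non-commutative $\Lambda(p)$-sets}, Studia Math. \textbf{137} (1999), 203--260.

\bibitem{NR}
S. Neuwirth and \'E. Ricard, \emph{Transfer of Fourier multipliers into Schur
multipliers and sumsets in a discrete group}, Canad. J. Math. \textbf{63}
(2011), 1161--1187.

\bibitem{P}
G. Pisier, \emph{Non-commutative vector valued $L_p$-spaces and completely
$p$-summing maps}, Ast\'erisque \textbf{247} (1998).

\bibitem{PX}
G. Pisier and Q. Xu, \emph{Non-commutative $L^p$-spaces}, in Handbook of the
Geometry of Banach Spaces, Vol.~2, North-Holland, 2003, 1459--1517.

\bibitem{R}
\'E. Ricard, \emph{$L_p$-multipliers on quantum tori}, J. Funct. Anal.
\textbf{270} (2016), 4604--4613. Statements are numbered as in
arXiv:1512.01142.

\bibitem{Ru}
W. Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. \textbf{9}
(1960), 203--227.

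\end{thebibliography}

\end{document}
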